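\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par\medskip}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\bf On the classification of Mazzocca-Melone sets of split type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent \texttt{Keywords:} Severi variety, Freudenthal-Tits Magic Square, split quadric, composition algebra.\\ \texttt{MSC Code:} 51E24, 51A45, 17A75}

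\begin{abstract}
We give a short proof of the theorem of Schillewaert and Van Maldeghem which characterizes the four Severi varieties, together with four of their subvarieties, by the Mazzocca-Melone axioms. The proof covers all fields and quadrics of all dimensions, including the three smallest dimensions, which were originally settled in separate papers. We show that no point is collinear with exactly one point of a quadric of the family, and then obtain the equations of the variety from a single projection. Neither buildings nor universal embeddings are needed.
\end{abstract}

\section{Introduction}
\subsection{Context of the result}

In its split form, the second row of the Freudenthal-Tits Magic Square consists of the Veronese surface, the Segre product of two planes, the Grassmannian of lines in $5$-space, and the variety of type $\mathsf{E}_6$ in $26$-space. Over the complex numbers these are the Severi varieties classified by Zak \cite{Zak}. Each of them is swept out by quadrics of a fixed dimension $d$. Mazzocca and Melone \cite{MM} recognized the finite Veronese surfaces of odd order from three properties of their conics. Schillewaert and Van Maldeghem \cite{SVM} imposed the same properties on split quadrics of any dimension over any field, and determined all point sets that arise. An extension to quadrics of arbitrary Witt index, which we do not treat, is due to De Schepper, Schillewaert and Van Maldeghem \cite{DSV}.

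The proof in \cite{SVM} takes the cases $d=1,2,3$ from \cite{SVM1}, \cite{SVM2} and \cite{SVM3}. For larger $d$ it passes to point residues. The axiom bounding the tangent spaces is not visibly inherited by residues, and this leads to separate arguments for $d=4$, $d=5$, $6\leq d\leq 9$ and $d\geq 10$. The two largest geometries are then recognized by the diagram characterization of buildings, and universal embedding theorems fix the position of each geometry in projective space. The purpose of this paper is to replace all of this, the three small cases included, by one elementary argument.

\subsection{The method}

There are two steps.

\begin{itemize}
\item \textbf{From tangent spaces to incidence.} We show that a point outside a quadric is never collinear with exactly one of its points. So either some point is collinear with no point of some quadric, or every point is collinear with a whole line of every quadric. The second alternative passes to residues, and the bound on tangent spaces never has to be transferred.
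\item \textbf{From incidence to equations.} In both alternatives a projection exhibits a large part of the set as the graph of a map $Q$, which turns out to be quadratic and to determine the whole set. In the first alternative $Q$ encodes a composition algebra, and the four Severi varieties appear simultaneously. In the second, apart from the easy case $d=2$, the components of $Q$ are the equations of a residue.
\end{itemize}

Several ingredients have a history. The elementary facts on convexity and residues in Section~\ref{prelim} go back to \cite{SVM}, and projection from a quadric is a basic tool in \cite{SVM2}. The way in which intersecting quadrics are used to produce and control planes in Proposition~\ref{meet} follows De Schepper, Schillewaert, Van Maldeghem and Victoor \cite{DSVV}. The case $d=3$ of Proposition~\ref{none} is an instance of a lemma of Cohen \cite[Proposition 4.2]{Cohen}, see also \cite{Imbrex}. Over the complex numbers, the parametrization by quadrics is due to Zak \cite{Zak} (see also \cite{LM}), and Landsberg \cite{Lan} derived the possible dimensions from a Clifford module attached to the second fundamental form; our map $Q$ is a substitute for that form. No result of these papers is assumed. Beyond linear algebra and basic projective geometry, the classification uses only Hurwitz's theorem and the standard descriptions of the varieties, both recalled in Section~\ref{examples}.

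\section{Mazzocca-Melone sets of split type}
\subsection{The axioms}

Fix a field $\K$, an integer $d\geq1$, and a set $X$ of points spanning $\PP^N(\K)$, where $N$ may be infinite. Let $\Xi$ be a family of $(d+1)$-dimensional subspaces, called \emph{symps}, each of which meets $X$ in a non-singular quadric of maximal Witt index. For $x\in X\cap\xi$ we write $T_x(\xi)$ for the tangent space of this quadric at $x$, and $T_x$ for the span of the $T_x(\xi)$ over all symps $\xi$ through $x$. The axioms are the following.

\begin{itemize}
\item[(MM1)] Every two points of $X$ belong to a common symp.
\item[(MM2)] The intersection of two distinct symps is contained in $X$.
\item[(MM3)] Each $T_x$ has projective dimension at most $2d$.
\end{itemize}

If all three hold, $(X,\Xi)$ is a \emph{Mazzocca-Melone set of split type $d$}. If the first two hold, it is a \emph{pre-Mazzocca-Melone set}. It is \emph{proper} if there is more than one symp.

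\subsection{The examples}\label{examples}

\textbf{Veronese, Segre and line Grassmannian varieties.} The variety $\cV_2(\K)$ consists of the symmetric $3\times3$ matrices of rank one, $\cS_{k,\ell}(\K)$ of the pure tensors in $\K^{k+1}\otimes\K^{\ell+1}$, and $\cG_{m,1}(\K)$ of the decomposable vectors in $\Lambda^2\K^{m+1}$.

\medskip\noindent\textbf{The half-spin variety.} Let $E=\K^5$. The variety $\cD_{5,5}(\K)$ consists of the pure spinors in $\K\oplus\Lambda^2E\oplus\Lambda^4E$, see \cite{Chev}. Let $\mathrm{Pf}:\Lambda^2E\to\Lambda^4E$ be the map given by the five Pfaffians of order $4$. Two maximal singular subspaces of $E\oplus E^*$ of the same family meet in odd vector dimension. So each of these spinors is annihilated by a nonzero element of $E^*$, and lies in $\K\oplus\Lambda^2H\oplus\Lambda^4H$ for a hyperplane $H$ of $E$. The pure spinors $\lambda+t+w$ in this subspace are those with $\mathrm{Pf}(t)=\lambda w$.

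\medskip\noindent\textbf{Varieties of Hermitian matrices.} A \emph{composition algebra} is a unital $\K$-algebra with a multiplicative quadratic form $q$ whose polar form $\beta$ is non-degenerate. Its conjugation satisfies $\beta(ab,c)=\beta(a,c\bar b)=\beta(b,\bar ac)$. \emph{Hurwitz's theorem} states that its dimension is $1$, $2$, $4$ or $8$, and that in each of the dimensions $2,4,8$ there is, up to isomorphism, exactly one with $q$ isotropic, the split one \cite[Theorems 1.6.2 and 1.8.1]{SV}.

Let $\A$ be $\K$ or a split composition algebra, of dimension $d$. The equations
\begin{equation}\label{rankone}
\begin{array}{lll}
q(a)=\lambda\mu,\quad & q(b)=\lambda\nu,\quad & q(c)=\mu\nu,\\
ab=\lambda c, & \bar ac=\mu b, & c\bar b=\nu a
\end{array}
\end{equation}
in $(\lambda,\mu,\nu,a,b,c)\in\K^3\oplus\A^3$ say that the Hermitian matrix $v$ with rows $(\lambda,\bar a,b)$, $(a,\mu,c)$, $(\bar b,\bar c,\nu)$ has adjoint $v^\sharp=0$. For $d=1,2,4,8$ these matrices are classically identified with the symmetric $3\times3$ matrices, all $3\times3$ matrices, the alternating $6\times6$ matrices and the split Albert algebra (see \cite{GPR}). Accordingly, (\ref{rankone}) defines $\cV_2(\K)$, $\cS_{2,2}(\K)$, $\cG_{5,1}(\K)$ and $\cE_{6,1}(\K)$.

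\section{Main result}

\textbf{Main Result} (Schillewaert and Van Maldeghem \cite{SVM})\textbf{.} \emph{Up to projective equivalence, every proper Mazzocca-Melone set of split type $d\geq1$ in $\PP^N(\K)$ occurs in the following table.}
\[
\begin{array}{c|cccccccc}
X&\cV_2&\cS_{1,2}&\cS_{1,3}&\cS_{2,2}&\cG_{4,1}&\cG_{5,1}&\cD_{5,5}&\cE_{6,1}\\ \hline
d&1&2&2&2&4&4&6&8\\
N&5&5&7&8&9&14&15&26
\end{array}
\]

\noindent\textbf{Main Corollary.} \emph{If $N\geq3d+2$, then $X$ is one of the four varieties $(\ref{rankone})$, and $N=3d+2$.}

\begin{rem}\rm
Equality in (MM3) does not single out these four varieties, since it also holds for $\cS_{1,3}(\K)$.
\end{rem}

Section~\ref{prelim} collects consequences of (MM1) and (MM2). The first step of the proof occupies Section~\ref{feet}. The varieties are recognized in Section~\ref{recognize}, and Section~\ref{nonexist} excludes the other values of $d$ and completes the proof. The last section explains why the eight varieties satisfy the axioms.

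\section{Preliminary results for pre-Mazzocca-Melone sets}\label{prelim}

Until the end of Section~\ref{nonexist}, $(X,\Xi)$ is a proper pre-Mazzocca-Melone set of split type $d$. We work in the underlying vector space $V$ and regard $X$ as a cone containing $0$. \emph{Dimensions are from now on vector space dimensions.} Thus symps have dimension $d+2$, and (MM3) reads $\dim T_x\leq 2d+1$.

A subspace contained in $X$ is \emph{singular}. The words \emph{point}, \emph{line} and \emph{plane} always mean singular subspaces of dimension $1$, $2$ and $3$, and a point is named by any vector spanning it. A line is \emph{thick} if it lies in a plane. We call $x,y\in X$ \emph{collinear}, and write $x\perp y$, if $x+y\in X$. In any symp through $x$ and $y$ this means that they are orthogonal, so it is equivalent to $\<x,y\>\subseteq X$. We put $x^\perp=\{y\in X:y\perp x\}$.

We use the following properties of a symp without comment. Each of its points is collinear with a point of each of its lines. It has no lines if $d=1$ and no planes if $d\leq3$. If $d\geq2$, then for any two of its points it has a point collinear with neither. Through each of its points it has exactly two lines if $d=2$, and at least three pairwise non-coplanar lines if $d\geq3$. If $d\geq4$, then each of its lines lies in two of its planes whose span is not singular.

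\begin{lemma}\label{basic}
Let $x,y$ be non-collinear points and let $\xi$ be a symp.
\begin{itemize}
\item[$(i)$] If $x+y\in\xi$, then $x,y\in\xi$. There is a unique symp $[x,y]$ through $x$ and $y$.
\item[$(ii)$] We have $x^\perp\cap y^\perp\subseteq[x,y]$.
\item[$(iii)$] Pairwise collinear points span a singular subspace. For a point $p\notin\xi$, the set $p^\perp\cap\xi$ is a singular subspace.
\item[$(iv)$] Let $y\in\xi$ and $x\notin\xi$. Then $[x,y]\cap\xi=\<y\>$ if and only if no point of $x^\perp\cap\xi$ is collinear with $y$. In that case $x$ is collinear with at most one point of $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By (MM2), the vector $x+y\notin X$ lies in only one symp. Now use (MM1).

$(ii)$ If $z\perp x,y$, apply $(i)$ to $x+z$ and $y-z$.

$(iii)$ Let $p,a,b$ be pairwise collinear and $c\in\<a,b\>$. If $p\not\perp c$, then $a,b\in[p,c]$ by $(ii)$; there $p$ is orthogonal to $a$ and $b$, hence to $c$, which is absurd. This gives the first claim. The points of $p^\perp\cap\xi$ are pairwise collinear by $(ii)$, which gives the second.

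$(iv)$ The singular subspace $[x,y]\cap\xi$ contains $x^\perp\cap y^\perp\cap\xi$, and any line in it has a point collinear with $x$. Finally, a line in $x^\perp\cap\xi$ would have a point collinear with $y$.
\end{proof}

For non-collinear vectors $x,y\in X$, let $A(x,y)$ be the orthogonal complement of $\<x,y\>$ in $[x,y]$. It has dimension $d$ and carries a non-singular split quadratic form $q_{x,y}$ such that
\[
X\cap[x,y]=\{\lambda x+a+\mu y:\ a\in A(x,y),\ q_{x,y}(a)=\lambda\mu\}.
\]
For $d\geq2$ the zeros of $q_{x,y}$ span $A(x,y)$. Then $[x,y]$ is spanned by $x$, $y$ and $x^\perp\cap y^\perp$, so $X$ determines $\Xi$.

\begin{lemma}\label{lines}
\begin{itemize}
\item[$(i)$] Every point lies in at least two symps. So does every line, except possibly a thick line when $d=2$.
\item[$(ii)$] If $d\geq4$, every line of a symp $\xi$ lies in a plane not contained in $\xi$.
\item[$(iii)$] If $d\leq3$, every line lies in a unique maximal singular subspace.
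\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Joining a point $x\in\xi$ to a point outside $\xi$ gives a second symp $\eta$ through $x$. Let $\<x,a\>$ be a line of $\xi$ not in $\eta$. Choose a point $w\in x^\perp\cap\eta$ outside the singular subspaces $\xi\cap\eta$ and $a^\perp\cap\eta$. This is possible if $d\geq3$, and also if $\<x,a\>$ is not thick, since then $a^\perp\cap\eta=\<x\>$. Now $[a,w]$ is a second symp through $\<x,a\>$.

$(ii)$ In a second symp through the line, take two planes through it whose span is not singular. They do not both lie in $\xi$.

$(iii)$ The points collinear with all points of the line are pairwise collinear, as otherwise Lemma~\ref{basic}$(ii)$ puts a plane in a symp.
\end{proof}

The \emph{residue} at a point $x$ is the image of $x^\perp$ in $T_x/\<x\>$, together with the subspaces $T_x(\xi)/\<x\>$ for the symps $\xi$ through $x$.

\begin{lemma}\label{residue}
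If $d\geq4$, every residue is a proper pre-Mazzocca-Melone set of split type $d-2$.
\end{lemma}

\begin{proof}
Axiom (MM2) is inherited, and properness follows from Lemma~\ref{lines}$(i)$. For (MM1) let $a,b\perp x$. If $a\not\perp b$, take $[a,b]$. Otherwise take a symp $\xi$ through $x$ and $a$. If $b\notin\xi$, then $b^\perp\cap\xi$ is singular, so some point $c\in\xi$ is collinear with $x$ and $a$ but not with $b$. Then $[b,c]$ contains $x,a,b$.
\end{proof}

The next configuration is what we shall use against symps without planes.

\begin{lemma}\label{twoplanes}
Let $d\in\{2,3\}$ and let $\xi\neq\eta$ be symps through a point $y$. Suppose that there are collinear points $z\in\xi\setminus y^\perp$ and $p\in\eta\setminus y^\perp$. Then at most one line of $\xi$ through $y$ spans a plane with a line of $\eta$ through $y$.
\end{lemma}

\begin{proof}
Suppose that two lines do. Write the planes as $\<y,a,b\>$ and $\<y,a',b'\>$, with $a,a'\in A(z,y)$ and $b,b'\in A(p,y)$. Since $a\not\perp a'$, they lie in different maximal singular subspaces. By Lemma~\ref{lines}$(iii)$,
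\begin{equation}\label{apart}
\mbox{no point of $\<a,b\>$ is collinear with a point of $\<a',b'\>$.}
\end{equation}
Symps contain no planes, so $b\notin\xi$ and $a\notin\eta$, whence $z\not\perp b$ and $p\not\perp a$. In the symp $[z,b]$, which contains $p$ and $a$, we scale $b$ so that $z+a\perp p+b$. By bilinearity, $p-\lambda z\perp b-\lambda a$ for all $\lambda\in\K$. Scale $b'$ in the same way, and scale $y$ so that $z^*=z+a+a'+y\in X$. Put $\lambda=q_{p,y}(b+b')\neq0$. Then
\[
p(s,t)=p+sb+tb'+\lambda st\,y\qquad(s,t\in\K)
\]
is a point of $\eta$, and two such points are collinear only if they agree in $s$ or in $t$.

The point $b'+\lambda y$ is collinear with $y$ and lies outside $\xi$, so it is collinear with neither $z+a$ nor $z^*$. The symp $[z+a,b'+\lambda y]$ contains $p+b$ and $a'+y$, and hence $z^*$. So $z^*$ is collinear with a point of the line $\<p+b,b'+\lambda y\>$, necessarily of the form $p(1,t)$. Symmetrically, $z^*\perp p(s,1)$ for some $s$. As $z^*\notin\eta$, these two points are collinear, and so $z^*\perp p(1,1)$.

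Put $u=p-\lambda z$, $c=b-\lambda a$ and $c'=b'-\lambda a'$. Then $u+c+c'=p(1,1)-\lambda z^*\in X$. Thus $c'$ is collinear with both $u$ and $u+c$, and therefore with $c$. This contradicts (\ref{apart}).
\end{proof}

\section{Points collinear with a single point of a symp}\label{feet}

A point $z$ of a symp $\xi$ is a \emph{foot} of $\xi$ if $p^\perp\cap\xi=\<z\>$ for some point $p\notin\xi$. We show in two situations that there are no feet. For $d=1$ this is trivial, so in this section $d\geq2$.

\begin{lemma}\label{spread}
Let $p^\perp\cap\xi=\<z\>$. Suppose that, for each point $y\in\xi\setminus z^\perp$, every point of $\xi\setminus y^\perp$ is collinear with a point of $[p,y]$. Then every point of $\xi$ is a foot of $\xi$.
\end{lemma}

\begin{proof}
Given a point $z'\in\xi$, choose $y\in\xi$ collinear with neither $z$ nor $z'$, and a point $p'\in[p,y]$ collinear with $z'$. By Lemma~\ref{basic}$(iv)$, $[p,y]\cap\xi=\<y\>$. So $p'\notin\xi$, whence $p'\not\perp y$. The same lemma now gives $p'^\perp\cap\xi=\<z'\>$.
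\end{proof}

\subsection{Using the bound on tangent spaces}

\begin{lemma}\label{pencil}
Assume {\rm(MM3)}. Let $y$ be a point and $L$ a line such that no point of $y^\perp$ is collinear with all points of $L$. For a point $u\in L$ put $\xi_u=[y,u]$.
\begin{itemize}
\item[$(i)$] For distinct points $u,v\in L$, each point of $\xi_u\setminus y^\perp$ is collinear with exactly one point of $\xi_v$.
\item[$(ii)$] Every line through $y$ lies in some $\xi_u$.
\item[$(iii)$] We have $d\leq3$, and each $\xi_u$ has at most $d-2$ thick lines through $y$.
\end{itemize}
\end{lemma}

\begin{proof}
No point of $L$ is collinear with $y$, so $v\notin\xi_u$ for distinct points $u,v\in L$. Every point of $v^\perp\cap\xi_u$ is collinear with all of $L$. By Lemma~\ref{basic}$(iv)$ we get $\xi_u\cap\xi_v=\<y\>$, and also the uniqueness in $(i)$.

\medskip\noindent\textbf{Step 1: coordinates, and the proof of $(i)$.}
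Let $L=\<z,p\>$, $A=A(z,y)$ and $A'=A(p,y)$. By (MM3), $T_y=\<y\>\oplus A\oplus A'$. For $t\in\K\setminus\{0\}$, the space $T_y(\xi_{p+tz})$ meets $T_y(\xi_z)$ and $T_y(\xi_p)$ only in $\<y\>$. So it equals $\<y\>+\{ta+\varphi a:a\in A\}$ for a linear bijection $\varphi:A\to A'$. For $a\in A$ consider the points
\[
z_a=z+a+q_{z,y}(a)y,\qquad p_a=p+\varphi a+q_{p,y}(\varphi a)y.
\]
The vector $p_a+tz_a$ lies in $\xi_{p+tz}$ but not in its tangent space at $y$. Hence $w=p_a+tz_a+\gamma y\in X$ for some $\gamma\in\K$. Since $w-p_a\in\xi_z$ and $p_a\notin\xi_z$, Lemma~\ref{basic}$(i)$ gives $tz_a+\gamma y\in X$. So $\gamma=0$ and $z_a\perp p_a$. This proves $(i)$, and uniqueness shows that $\varphi$ does not depend on $t$.

For $u=sz+tp$ put $u\otimes a=sa+t\varphi a$, which identifies $A\oplus A'$ with $L\otimes A$. Put also
\[
q_u(a)=s\,q_{z,y}(a)+t\,q_{p,y}(\varphi a),\qquad u_a=sz_a+tp_a=u+u\otimes a+q_u(a)y.
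\]
For $u\neq0$ we have $T_y(\xi_u)=\<y\>\oplus(u\otimes A)$, and $u_a$ is a point of $\xi_u$. As $q_u(a)$ is linear in $u$, \emph{every $a\in A$ is a zero of some $q_u$ with $u\neq0$}.

\medskip\noindent\textbf{Step 2: $u\otimes A=A(u,y)$ and $q_u(a)=q_{u,y}(u\otimes a)$.}
Let $f$ be the quadratic form of $\xi_u$, scaled so that its polar form has $\beta(u,y)=-1$. From $f(u_a)=0$ we obtain
\[
\beta(u,u\otimes a)=q_u(a)-f(u\otimes a),
\]
and we must show that both sides vanish. The left side is linear in $a$ and the right side is quadratic, which suffices if $|\K|>2$.

If $|\K|=2$, only $u=z+p$ is in question, and by linearity we may take $a\neq0$ with $q_z(a)=0$. Then $z\perp z_a$. If $v\perp v_a$ for a second point $v\in L$, then $L$ and $\<z_a,p_a\>$ lie in the symp $[z,v_a]$. The third point $v'$ of $L$ is then collinear with a point of $\<z_a,p_a\>$, which by $(i)$ is $v'_a$. Hence $p\perp p_a$ if and only if $u\perp u_a$. In other words, $q_p(a)=0$ if and only if $f(u\otimes a)=0$. As $q_u(a)=q_p(a)$, the right side vanishes.

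In particular, $q_u$ is non-singular for every $u\neq0$.

\medskip\noindent\textbf{Step 3: if $u,v$ are independent and $u\otimes a$, $v\otimes b$ are collinear points, then $\<a\>=\<b\>$.}
By $(i)$, $u\not\perp v\otimes b$. By Step 2, the symp $[u,v\otimes b]$ contains $v$ and $u\otimes a$. So $u_a=u+u\otimes a$ is collinear with a point of the line $\<v,v\otimes b\>$. By $(i)$ this point is $v_a$, whence $a\in\<b\>$.

\medskip\noindent\textbf{Step 4: the proof of $(ii)$.}
If $(ii)$ fails, there is a point $w=z\otimes a+p\otimes b$ with $a,b$ independent. For a basis $u,v$ of $L$ write $w=u\otimes c'+v\otimes c$. Then $c,c'$ is a basis of $\<a,b\>$, the subspace $\<c\>$ depends only on $\<u\>$, and $\<u\>\mapsto\<c\>$ is a bijection onto the $1$-spaces of $\<a,b\>$. If $q_v(c)=0$, then $v\otimes c\in X$; Lemma~\ref{basic}$(i)$, applied in $\xi_u$, gives $u\otimes c'\in X$, and this contradicts Step 3. So $q_v(c)\neq0$ for all $v\notin\<u\>$, and consequently $q_u(c)=0$.

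Thus each $q_u$ vanishes on exactly one $1$-space of $\<a,b\>$. It is $\<b\>$ for $u=z$, and $\<a-tb\>$ for $u=p+tz$. Therefore $q_z(sa+tb)=\alpha s^2$ and $q_p(sa+tb)=\gamma t^2$ with $\alpha\gamma\neq0$, and
\[
0=q_{p+tz}(a-tb)=\gamma t^2+\alpha t\qquad\mbox{for all }t\in\K.
\]
So $|\K|=2$. Now $w$ is the sum of the points $w_1=z\otimes b$, $w_2=p\otimes a$ and $w_3=(z+p)\otimes(a+b)$, which are pairwise non-collinear by Step 3. Since $w+w_1=w_2+w_3$, all four points lie in $[w_2,w_3]$. The form of that symp takes the value $1+1+1\neq0$ at $w$, a contradiction.

\medskip\noindent\textbf{Step 5: the proof of $(iii)$.}
Suppose that a line $\<y,u\otimes a\>$ lies in a plane not contained in $\xi_u$. By $(ii)$ and Step 3, this plane contains a point $v\otimes a$ with $v\notin\<u\>$. So $a$ is a common zero of all the forms $q_v$, $v\in L$.

If $d\geq4$, then by Lemma~\ref{lines}$(ii)$ this applies to every zero of every $q_u$, that is, to every vector of $A$. This is absurd. If $d=3$ and $a,a'$ are independent common zeros, choose $u\neq0$ with $q_u(a+a')=0$. Then the non-singular ternary form $q_u$ vanishes on $\<a,a'\>$, which is impossible. If $d=2$ and $A=\<a,e\>$ with $a$ a common zero, choose $u\neq0$ such that $a$ and $e$ are orthogonal for $q_u$. Then $q_u$ is singular, again impossible.
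\end{proof}

\begin{prop}\label{nofeet}
If {\rm(MM3)} holds, then no symp has a foot.
\end{prop}

\begin{proof}
Suppose that $p^\perp\cap\xi=\<z\>$. Lemma~\ref{pencil} applies to the line $\<z,p\>$ and any point $y\in\xi\setminus z^\perp$, because $y^\perp\cap z^\perp\subseteq\xi$. Hence $d\leq3$, and by Lemma~\ref{spread} every point of $\xi$ is a foot. By Lemma~\ref{pencil}$(iii)$, every point of $\xi$ then lies on at most $d-2$ thick lines of $\xi$.

We claim that if $L,M$ are disjoint lines of $\xi$ and $M$ is not thick, then some thick line of $\xi$ meets both. Choose $p$ anew, so that $z\in L$. There is a symp $\zeta$ through $p$ and $L$, and a line $L'\neq\<p,z\>$ of $\zeta$ through $p$. This line is disjoint from $\xi$. As $M$ is not thick, Lemma~\ref{pencil} applies to $p$ and $M$, and so $L'\subseteq[p,u]$ for a point $u\in M$. Now $u$ is collinear with a point $r\in L'$, and $r$ is collinear with a point $v\in L$. Since $r\notin\xi$, the space $\<u,v,r\>$ is a plane. This proves the claim.

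It follows that $\xi$ has a thick line $L$, and so $d=3$. A point of $\xi$ off $L$ lies on at least three lines of $\xi$, of which one meets $L$ and at most one is thick. So the claim applies to $L$ and yields two concurrent thick lines of $\xi$, a contradiction.
\end{proof}

\subsection{Using intersecting symps}

The following proposition takes the place of (MM3) in residues.

\begin{prop}\label{meet}
Suppose that every two symps have a common point, and that every point is collinear with some point of every symp. Then no symp has a foot.
\end{prop}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(*)$] If a point $x$ outside a symp $\zeta$ is collinear with all points of a line of $\zeta$, then every symp $\theta$ through $x$ contains a point of $x^\perp\cap\zeta$.
\end{itemize}
Indeed, a point $w\in\theta\cap\zeta$ is collinear with a point $r$ of that line. If $r\notin\theta$, then $x$ and $w$ lie in the singular subspace $r^\perp\cap\theta$. So $r$ or $w$ is as required.

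Now suppose that $p^\perp\cap\xi=\<z\>$.

\medskip\noindent\textbf{Case 1: $d\geq4$.}
Take a symp $\theta$ through $p$ and $z$, a point $w\notin\theta$ collinear with both (Lemma~\ref{lines}$(ii)$), and a point $c\in\theta$ collinear with $p$ but not with $z$. As $\theta=[c,z]$, we have $w\not\perp c$, and the symp $\zeta=[w,c]$ contains $\<p,w\>$ but not $z$. By $(*)$, $\xi$ contains a point of the singular subspace $z^\perp\cap\zeta$. This point is collinear with $p$ and differs from $z$, a contradiction.

\medskip\noindent\textbf{Case 2: $d\leq3$.}
Every symp through a point $x$ of a plane meets that plane in a line: apply $(*)$ to a symp $\zeta$ through a line of the plane missing $x$.

Let $L_1,L_2$ be disjoint lines of $\xi$ that lie in further symps $\zeta_1,\zeta_2$. Since $\zeta_i\cap\xi=L_i$, a common point of $\zeta_1$ and $\zeta_2$ lies outside $\xi$. It is collinear with a point of each $L_i$, so some thick line of $\xi$ meets $L_1$ and $L_2$. In view of Lemma~\ref{lines}$(i)$, $\xi$ therefore has a thick line $M$, and if $d=3$ it has a second one meeting $M$, say in $y$. If $d=2$, let $y$ be any point of $M$.

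By Lemma~\ref{spread} we may choose $p$ and $z$ anew, with $z\not\perp y$. Then $\eta=[p,y]$ meets $\xi$ only in $y$. Each thick line of $\xi$ through $y$ spans a plane with a line of $\eta$ through $y$. For $d=3$ this contradicts Lemma~\ref{twoplanes}. For $d=2$, let $\pi$ be such a plane through $M$. The remaining lines of $\xi$ and $\eta$ through $y$ also span a plane, for otherwise they lie in a symp meeting $\pi$ only in $y$. This again contradicts Lemma~\ref{twoplanes}.
\end{proof}

\section{Recognizing the varieties}\label{recognize}

\subsection{Projection from a centre}

Let $W$ be a symp or a singular subspace. For a point $u\in W$ put $W_u=T_u(W)$ in the first case and $W_u=W$ in the second. A point $p$ is \emph{far} from $W$ if it is collinear with no point of $W$. In that case $[p,u]\cap W=\<u\>$, since this singular subspace cannot contain a line. We call $W$ a \emph{centre} if, for all far points $p$ and all points $u\in W$,
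\begin{itemize}
\item[(C1)] every point of $[p,u]\setminus u^\perp$ is far, and
\item[(C2)] $T_u=T_u([p,u])+W_u$.
\end{itemize}

\begin{lemma}\label{graph}
Let $o$ be far from a centre $W$. For the points $u\in W$ put $A_u=A(o,u)$ and $q_u=q_{o,u}$, and let $T$ be the sum of all $A_u$.
\begin{itemize}
\item[$(i)$] A far vector is the only vector of $X$ in its coset modulo $W$. For each $t\in T$ there is a unique $Q(t)\in W$ such that $P(t)=o+t+Q(t)$ is a far point. In particular $o\notin T+W$.
\item[$(ii)$] For $s\in T$ and a point $u\in W$, there are a linear map $\ell:A_u\to W_u$ and a quadratic form $f$ on $A_u$ with
\[
Q(s+t)-Q(s)=\ell(t)+f(t)u\qquad(t\in A_u).
\]
Moreover, $Q(t)=q_u(t)u$ for $t\in A_u$.
\item[$(iii)$] If $T_o=\<o\>+T$ and $Q(T)\subseteq X$, then the $[o,u]$ are the only symps through $o$, and
\begin{equation}\label{union}
X=\bigcup_u\,\{\lambda o+t+w:\ t\in A_u,\ w\in\<u\>,\ Q(t)=\lambda w\}.
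\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be far and let $p+w\in X$ with $w\in W$. Then $w\in X$; when $W$ is a symp this follows from Lemma~\ref{basic}$(i)$. So $w\perp p$, and $w=0$.

By (C2), $T_u=A(p,u)\oplus W_u$. Hence there is a linear map $\ell:A_u\to W_u$ with $t+\ell(t)\in A(p,u)$. By (C1),
\[
p+t+\ell(t)+q_{p,u}(t+\ell(t))\,u
\]
is a far point, and it is congruent to $p+t$ modulo $W$. Starting from $o$ and repeating this, we get $(i)$. Taking $p=P(s)$ and $p=o$, we get $(ii)$.

For $(iii)$, let $\theta$ be a symp through $o$. Its tangent space at $o$ contains a vector $o+t\notin X$ with $t\in T$. Then $u=Q(t)$ is nonzero, so it is a point of $W$, and it is not collinear with $P(t)$. Since $P(t)-u\in\theta$, Lemma~\ref{basic}$(i)$ gives $u\in\theta$. Now (\ref{union}) follows from (MM1).
\end{proof}

\subsection{The four varieties of the second row}

\begin{prop}\label{severi}
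Suppose that {\rm(MM3)} holds and that a point $o$ is far from a symp $\xi$. Then $d\in\{1,2,4,8\}$ and $X$ is projectively equivalent to the variety $(\ref{rankone})$.
\end{prop}

\begin{proof}
If two symps meet in a single point $u$, then every point of either one that is not collinear with $u$ is far from the other, by Lemma~\ref{basic}$(iv)$ and Proposition~\ref{nofeet}. So $W=\xi$ satisfies (C1). It satisfies (C2) by (MM3), and we use the notation of Lemma~\ref{graph}.

Let $x,y$ be non-collinear points of $\xi$. Then $x$ is far from $[o,y]$, so $[o,x]\cap[o,y]=\<o\>$. By (MM3), $T_o=\<o\>\oplus A_x\oplus A_y$, and since $o\notin T$ we get $T=A_x\oplus A_y$. Below, $a\in A_x$ and $b\in A_y$. If $a+b\in\xi$, then $P(a)=P(-b)$ lies in $[o,x]\cap[o,y]$, and so $a=b=0$. Hence the sum $\<o\>+T+\xi$ is direct.

Put $C=A(x,y)$ and $q=q_{x,y}$, so that $W_x=\<x\>\oplus C$ and $W_y=\<y\>\oplus C$. By Lemma~\ref{graph}$(ii)$, the $x$-coordinate of $Q(a+b)$ does not depend on $b$, its $y$-coordinate does not depend on $a$, and its $C$-component is bilinear. Writing this component as $ab$, we have
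\[
Q(a+b)=q_x(a)x+q_y(b)y+ab.
\]

\noindent\textbf{The composition law.}
Let $q_x(a)\neq0$ and $c\in C$. The point $u=x+c+q(c)y$ is not collinear with $y$, so $T=A_u\oplus A_y$, and $a+b\in A_u$ for some $b$. Then $Q(a+b)$ is a multiple of $u$, which means that $ab=q_x(a)c$ and $q_y(b)=q_x(a)q(c)$. Thus $b\mapsto ab$ maps $A_y$ onto $C$, hence bijectively, and for all $b$ we have
\begin{equation}\label{comp}
q(ab)=q_x(a)q_y(b).
\end{equation}
The same holds with $x$ and $y$ interchanged. We must extend (\ref{comp}) to the case $q_x(a)=0$, which is trivial if $d=1$.

Let $d\geq2$. Then the polar forms are non-degenerate. Otherwise $d$ is odd, $\K$ has characteristic $2$, and the polar forms on $A_y$ and $C$ have radicals $\<n\>$ and $\<n'\>$, with $q_y(n)\neq0$. For $q_x(a)\neq0$, the similarity $b\mapsto ab$ sends $n$ into $\<n'\>$. But $a\mapsto an$ is injective, so all such $a$ are proportional, which is false for $d\geq3$.

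Equation (\ref{comp}) says that $Q(a+b)\in X$. So we have proved that $Q(t)\in X$ whenever $Q(t)$ is not orthogonal to $y$ in $\xi$. As $y$ is an arbitrary point of $\xi$, non-degeneracy gives $Q(T)\subseteq X$. Hence, for every $d$, (\ref{comp}) holds identically, $X$ is given by (\ref{union}), and $V=\<o\>\oplus T\oplus\xi$.

\medskip\noindent\textbf{The equations.}
Scale $x$ and $y$ so that $q_x(a_0)=q_y(b_0)=1$ for some $a_0,b_0$. Following Kaplansky \cite{Kap}, identify $A_x$ and $A_y$ with $C$ by the isometries $a\mapsto ab_0$ and $b\mapsto a_0b$. Then $C$ becomes an algebra with identity $a_0b_0$ and multiplicative form $q$. If $d=1$, then $C=\K$, and by (\ref{union}) the points of $X$ are those of the conic in $\xi$ and the points $(1,a^2,b^2,a,b,ab)$. This is $\cV_2(\K)$.

If $d\geq2$, then $C$ is a split composition algebra and $d\in\{2,4,8\}$, by Hurwitz's theorem. Let $\beta$ be the polar form of the quadratic form $q(c)-\mu\nu$ on $\xi=\{\mu x+\nu y+c\}$. Since $\beta(Q(a+b),y)=-q_x(a)$, the space $A_y$ is the radical of the polar form of $t\mapsto\beta(Q(t),y)$. This description does not involve $x$, so it holds for every point $u=\mu x+\nu y+c$ of $\xi$ in place of $y$. Polarizing
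\[
\beta(Q(a+b),u)=\beta(ab,c)-\nu q(a)-\mu q(b),
\]
we find that $A_u$ is given by $c\bar b=\nu a$ and $\bar ac=\mu b$.

Consider a vector $\lambda o+t+w$, with $t=a+b\in T$ and $w=\mu x+\nu y+c\in\xi$. If $w\neq0$, then (\ref{union}) puts it in $X$ exactly when $w\in X$, $t\in A_w$ and $Q(t)=\lambda w$. These are the equations (\ref{rankone}). If $w=0$, those equations reduce to $Q(t)=0$, which is necessary by (\ref{union}). It is also sufficient: it gives $a,b\in o^\perp$ and $o+a+b\in X$, so $b\perp o+a$, and $\<o,a,b\>$ is singular.
\end{proof}

\subsection{The remaining varieties}

Call $(X,\Xi)$ \emph{tight} if $d\geq2$, all $T_x$ are finite-dimensional, and $p^\perp\cap\xi$ contains a line for every point $p$ and every symp $\xi$. By Lemma~\ref{basic}$(iv)$, two symps of a tight set never meet in exactly one point.

\begin{lemma}\label{inherit}
If $(X,\Xi)$ is tight and $d\geq4$, then every residue is tight, and every two of its symps have a common point.
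\end{lemma}

\begin{proof}
Two symps through $x$ share a line through $x$. If $x\in\xi$ and $p\perp x$, then $p^\perp\cap\xi$ contains a line through $x$. So the residue at $x$ satisfies both hypotheses of Proposition~\ref{meet}, and is therefore tight.
\end{proof}

\begin{prop}\label{segre}
A tight set of split type $2$ is projectively equivalent to $\cS_{1,n}(\K)$ for some $n\geq2$.
\end{prop}

\begin{proof}
Let $x$ be a point of a symp $\xi$. Each point of $x^\perp$ is collinear with all points of one of the two lines of $\xi$ through $x$. By Lemma~\ref{lines}$(iii)$, $x^\perp$ is thus the union of two maximal singular subspaces meeting in $x$. The symps through $x$ correspond to the choices of a line through $x$ in each of them. There are at least two such symps, and any two share a line. Hence exactly one of the two subspaces is a line. Call it $L_x$, and call the other one $\Pi_x$.

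Take a second point $x'\in L_x$. Then $\Pi_x$ and $\Pi_{x'}$ are disjoint. Each symp through $x$ contains $L_x$, meets $\Pi_x$ and $\Pi_{x'}$ in lines, and is ruled by the lines $L_v$ joining them. These symps cover $X$. So $X$ is the union of the lines $L_v$ with $v\in\Pi_x$, and $v\mapsto L_v\cap\Pi_{x'}$ is a bijection from the points of $\Pi_x$ to those of $\Pi_{x'}$. Any two of these lines lie in a symp, by Lemma~\ref{basic}$(ii)$, so the bijection maps each line projectively onto a line. It is therefore induced by a linear map $f$, and $X=\{sv+tf(v):v\in\Pi_x,\ s,t\in\K\}$.
\end{proof}

For $d=4$ and $d=6$ we need a few properties of the varieties $Y=\cS_{1,2}(\K)$ and $Y=\cG_{4,1}(\K)$. Each is the zero set of a surjective quadratic map $Q_0:T_0\to W_0$, as in the table below, where $H$ runs through the hyperplanes of $E$. In both cases $T_0$ is the union of the symps.
\[
\begin{array}{c|c|c|c|c|c}
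Y&E&T_0&W_0&Q_0&\mbox{symps}\\ \hline
\cS_{1,2}&\K^3&\K^2\otimes E&\Lambda^2E&e_1\otimes v+e_2\otimes w\mapsto v\wedge w&\K^2\otimes H\\
\cG_{4,1}&\K^5&\Lambda^2E&\Lambda^4E&\mathrm{Pf}&\Lambda^2H
\end{array}
\]
\begin{itemize}
\item[(Y1)] \emph{Each symp has a complement which is a maximal singular subspace.} Take $\K^2\otimes e$, respectively $e\wedge E$, with $e\notin H$.
\item[(Y2)] \emph{A nonempty family of symps without a common point spans $T_0$.} In the first case any two symps span. In the second, suppose that $0\neq\omega\in\Lambda^2E^*$ vanishes on every member $\Lambda^2(\ker f)$ of the family. Then $\omega\wedge f=0$, so the forms $f$ span at most a $2$-space, and their kernels share a $3$-space.
\item[(Y3)] \emph{A quadratic form vanishing on $Y$ is a linear combination of the coordinates of $Q_0$.} Evaluate it on $v\otimes w$, respectively $v\wedge w$, where each of $v,w$ is a basis vector or a sum of two. This kills the monomials not occurring in $Q_0$ and gives the required relations between the others.
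\end{itemize}

\begin{prop}\label{fourandsix}
A tight set of split type $4$ or $6$ is projectively equivalent to $\cG_{4,1}(\K)$ or $\cD_{5,5}(\K)$, respectively.
\end{prop}

\begin{proof}
The variety $\cS_{1,n}(\K)$ has disjoint symps when $n\geq3$. So for $d=4$ every residue is $Y=\cS_{1,2}(\K)$, by Lemma~\ref{inherit} and Proposition~\ref{segre}. Once the case $d=4$ is proved, every residue for $d=6$ is $Y=\cG_{4,1}(\K)$. The rest of the argument is the same in both cases. Note that $\dim T_x$ does not depend on $x$.

\medskip\noindent\textbf{A centre.}
Take non-collinear points $o,x$. By (Y1) in the residue at $x$, there is a maximal singular subspace $W$ of dimension $\dim T_x-d$ with $W\cap[o,x]=\<x\>$. If a symp meets $W$ in a single point $u$, then its points outside $u^\perp$ are far from $W$, by Lemma~\ref{basic}$(ii)$. So $o$ is far and (C1) holds, while (C2) follows by comparing dimensions. We use the notation of Lemma~\ref{graph}.

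Since $o\notin T$, we may view $T$ as a subspace of $T_o/\<o\>=T_0$, and the $A_u$ as symps of $Y$. A point common to all $A_u$ would be collinear with $o$ and with all of $W$. It would then lie in $W$ by maximality, which is impossible. So $T=T_0$ by (Y2). As $W\subseteq X$, Lemma~\ref{graph}$(iii)$ applies, and the $A_u$ are all the symps of $Y$. They cover $T$. Hence $T\cap W=0$, the zero set of $Q$ is $Y$, and $V=\<o\>\oplus T\oplus W$.

\medskip\noindent\textbf{The map $Q$ is quadratic.}
Write $\Delta_tQ(s)=Q(s+t)-Q(s)$. Let $t,t',t''\in Y$, and choose points $u,v\in W$ with $t,t'\in A_u$ and $t,t''\in A_v$. By Lemma~\ref{graph}$(ii)$, $\Delta_t\Delta_{t'}Q$ takes its values in $\<u\>$, and $\Delta_t\Delta_{t''}Q$ in $\<v\>$. So $\Delta_t\Delta_{t'}\Delta_{t''}Q$ vanishes if $\<u\>\neq\<v\>$. If $\<u\>=\<v\>$, it vanishes by the same lemma. Since $Y$ generates $T$ additively, $\Delta_t\Delta_{t'}Q$ is constant, with value $Q(t+t')$. For a basis $(t_i)$ of $T$ contained in $Y$ it follows that
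\[
Q\Bigl(\sum_i\alpha_it_i\Bigr)=\sum_{i<j}Q(\alpha_it_i+\alpha_jt_j)=\sum_{i<j}\alpha_i\alpha_jQ(t_i+t_j),
\]
where the last step uses that $t_i$ and $t_j$ lie in a common $A_u$.

\medskip\noindent\textbf{The equations.}
By (Y3), $Q=\pi\circ Q_0$ for a linear map $\pi:W_0\to W$. It is injective, because $Q_0$ is surjective and has the same zeros as $Q$. It is surjective, because $Q(A_u)$ spans $\<u\>$. So we may assume that $W=W_0$ and $Q=Q_0$. For $d=4$, identify $V$ with
\[
\Lambda^2(\K^2\oplus E)=\<e_1\wedge e_2\>\oplus(\K^2\otimes E)\oplus\Lambda^2E.
\]
The quadrics in (\ref{union}) are then the sets of decomposable vectors of the spaces $\Lambda^2(\K^2\oplus H)$, and their union is $\cG_{4,1}(\K)$. For $d=6$ they are the quadrics $\mathrm{Pf}(t)=\lambda w$ of Section~\ref{examples}, and their union is $\cD_{5,5}(\K)$.
\end{proof}

\section{The cases of non-existence}\label{nonexist}

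\begin{prop}\label{none}
A tight set has split type $2$, $4$ or $6$.
\end{prop}

\begin{proof}
Suppose that $d=3$, and let $\xi\neq\eta$ be symps through a point $y$. They meet in a line $R$. There are at least two other lines of $\xi$ through $y$, and by tightness each spans a plane with a line of $\eta$ through $y$. For a point $z\in\xi\setminus y^\perp$, the line $z^\perp\cap\eta$ differs from $R$, so it has a point $p\notin\xi$. Then $p\not\perp y$, and we contradict Lemma~\ref{twoplanes}.

If $d=8$, then every residue is $\cD_{5,5}(\K)$. This variety has the disjoint symps $\Lambda^{\mathrm{even}}H$ and $e\wedge\Lambda^{\mathrm{odd}}H$, where $E=H\oplus\<e\>$, contrary to Lemma~\ref{inherit}. The same lemma reduces every other $d\notin\{2,4,6\}$ to $d=3$ or $d=8$.
\end{proof}

\noindent\textbf{Proof of the Main Result}\hspace{1em}
If some point is far from some symp, Proposition~\ref{severi} yields $\cV_2(\K)$, $\cS_{2,2}(\K)$, $\cG_{5,1}(\K)$ or $\cE_{6,1}(\K)$. This always happens for $d=1$, as there are no lines. Otherwise the set is tight, by Proposition~\ref{nofeet}. By Propositions~\ref{segre}, \ref{fourandsix} and~\ref{none} it is then $\cS_{1,n}(\K)$ with $n\geq2$, or $\cG_{4,1}(\K)$, or $\cD_{5,5}(\K)$. For $\cS_{1,n}(\K)$ we have $\dim T_x=n+2$, so (MM3) gives $n\leq3$.\hfill$\Box$

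\section{Verification of the axioms}

The converse of the Main Result has not been used above. For completeness we derive it from the standard homogeneity properties of the varieties.

Let $X$ be given by (\ref{rankone}). Let $o$ be the first coordinate vector and $\xi$ the subspace $\lambda=0$, $a=b=0$, which meets $X$ in the split quadric $q(c)=\mu\nu$. Let $\Xi$ be the orbit of $\xi$ under the structure group of the Hermitian matrices. This group is compatible with the adjoint, is transitive on the points of $X$, and moves any two of them into $\xi$. So (MM1) holds. For $v\in\xi\setminus X$, the vector $v^\sharp$ is a nonzero multiple of $o$, and $\xi$ is the image of the derivative of $\sharp$ at $v^\sharp$. Hence a symp is determined by any of its vectors outside $X$, which is (MM2). Finally, $T_x$ lies in the kernel of the derivative of $\sharp$ at $x$. At $x=o$ this kernel is given by $\mu=\nu=0$, $c=0$ and has dimension $2d+1$, which is (MM3).

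The varieties $\cS_{1,3}$, $\cD_{5,5}$, $\cG_{4,1}$ and $\cS_{1,2}$ are the residues of $\cG_{5,1}$, $\cE_{6,1}$, $\cD_{5,5}$ and $\cG_{4,1}$, respectively. So they satisfy (MM1) and (MM2) by Lemma~\ref{residue}. Their spaces $T_x$ have dimensions $5$, $11$, $7$ and $4$, so they satisfy (MM3) as well.

\end{document}
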